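\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Spc}{\on{Spc}}
\newcommand{\supp}{\on{supp}}
\newcommand{\Mat}{\on{Mat}}
\newcommand{\add}{\on{add}}
\newcommand{\Idl}{\on{Idl}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
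\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Realizing frames of ideals]{Realizing the frames of ideals in noncommutative tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Deyn and Miller classified the semiprime thick $\otimes$-ideals of a monoidal triangulated category by the open subsets of a quasi-compact sober space, and asked which spaces occur. We sharpen their theorem and prove converses to it. The second countable open subspaces of these classifying spaces are exactly the quasi-Polish spaces. A second countable normal space is a classifying space if and only if it is quasi-compact and quasi-Polish, and a Hausdorff space of any weight is one if and only if it is compact. We find two further obstructions coming from the tensor unit. Finally, we show that the noncommutative Balmer spectrum without its supports does not determine the frame of semiprime ideals, even when it is spectral.
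\end{abstract}
\maketitle

\section*{Introduction}

Once we know that every country has a map, it is hard not to ask which maps have a country. In tensor triangular geometry both matters are settled. By Balmer's theorem \cite{Bal05}, in the form given by Kock--Pitsch \cite{KP17}, the radical thick $\otimes$-ideals of a tensor triangulated category correspond to the open subsets of a spectral space. By the theorems of Hochster \cite{Hoc69} and Thomason \cite{Tho97}, every spectral space occurs.

Nakano--Vashaw--Yakimov \cite{NVY22} extended the Balmer spectrum $\Spc(\cK)$ to monoidal triangulated categories $\cK$ with no symmetry, and Huang--Vashaw \cite{HV25} found that it need not be spectral. Building on Gratz--Stevenson \cite{GS23}, De Deyn--Miller then proved a classification that always holds \cite[Theorem A]{DDM25}: the lattice of semiprime thick $\otimes$-ideals satisfies
\[T_s(\cK)\cong\Omega(\Spc(\cK)^\nu).\]
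Here $\Omega$ denotes the frame of open subsets, and $\Spc(\cK)^\nu$ is the set of primes with the supports of objects as an \emph{open} base. Call a space \emph{realizable} if it is homeomorphic to some $\Spc(\cK)^\nu$. They showed that realizable spaces are sober and quasi-compact. To our knowledge no other general restriction was known, and no realization theorem beyond the spectral case. They raise the following questions \cite[Introduction, Remarks 4.14 and 5.21]{DDM25}.

\begin{question}\hfill
\begin{enumerate}
\item Which quasi-compact sober spaces are realizable?
\item Can $\Spc(\cK)$ be spectral, or $T_s(\cK)$ coherent, when some principal semiprime ideal is not a compact element of $T_s(\cK)$?
\end{enumerate}
\end{question}

We first show that sobriety can be strengthened to a completeness property, and that locally nothing more can be said in the second countable case. The relevant class is that of de Brecht's \emph{quasi-Polish} spaces \cite{dB13}, which contains the Polish spaces and the second countable spectral spaces. For a space $X$, let $X_\bot$ be obtained by adding a closed point $\bot$ whose only neighborhood is the whole space. Thus $\Omega(X_\bot)$ is $\Omega(X)$ with a new top element.

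\begin{mainthm}[Theorems \ref{thm:necessary} and \ref{thm:words}]\label{A}
For a second countable space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to an open subspace of a realizable space;
\item $X_\bot\cong\Spc(\cK)^\nu$ for a semisimple monoidal triangulated category $\cK$;
\item $X$ is quasi-Polish.
\end{enumerate}
\end{mainthm}

For instance, the quasi-compact sober space $\mathbb{Q}_\bot$ is not realizable. The topologies of quasi-Polish spaces are exactly the countably presented frames \cite{Hec15}, so the frame $T_s(\cK)$ is countably presented as soon as it is countably generated.

Realizing a space without adding a point is harder, since every finite open cover must then come from a decomposition of the tensor unit. Our main result does this for normal spaces. Here \emph{normal} means that disjoint closed sets have disjoint neighborhoods; points need not be closed.

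\begin{mainthm}[Theorems \ref{thm:hausdorff} and \ref{thm:normal}]\label{B}\hfill
\begin{enumerate}
\item A Hausdorff space is realizable if and only if it is compact.
\item A second countable normal space is realizable if and only if it is quasi-compact and quasi-Polish.
\end{enumerate}
The realizing categories can be taken linear over any given field.
\end{mainthm}

In the symmetric setting the only Hausdorff spaces that occur are the profinite ones. Without symmetry, the semiprime ideals can be classified by the open subsets of an interval, a sphere, or the Hilbert cube.

It would be natural to guess that normality is superfluous. For rigid $\cK$ the frame $T_s(\cK)$ is algebraic with compact top, and one might also guess that all such frames occur. Both guesses are wrong.

\begin{mainthm}[Example \ref{ex:fan} and Theorem \ref{thm:rigid}]\label{C}\hfill
\begin{enumerate}
\item There is a countable quasi-compact quasi-Polish space that is not realizable.
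\item Every algebraic frame with compact top and countably many compact elements is $T_s(\cK)$ for a rigid $\cK$. This fails for frames with $\aleph_2$ compact elements.
\end{enumerate}
\end{mainthm}

Part (b) rests on theorems of Bergman \cite{GW01} and Plo\v{s}\v{c}ica--T\r{u}ma--Wehrung \cite{PTW98}; what we add is the link with tensor products. Finally, one example answers both parts of the second question. It shows that the condition on quasi-compact opens cannot be removed from \cite[Theorem B(c)]{DDM25}.

\begin{mainthm}[Theorem \ref{thm:spectral}]\label{D}
There is a monoidal triangulated category $\cK$ with $\Spc(\cK)$ spectral and $T_s(\cK)$ coherent, such that $T_s(\cK)$ is not isomorphic to the lattice of Thomason subsets of $\Spc(\cK)$. Consequently, the space $\Spc(\cK)$ does not determine $T_s(\cK)$.
\end{mainthm}

We do not settle the first question for all spaces. In particular, we have no characterization of the realizable non-normal spaces, and Theorem \ref{C}(b) leaves the cardinal $\aleph_1$ open.

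Several of our tools have earlier sources. A category graded by a free monoid appears in \cite[Example 5.12]{DDM25}, and Theorem \ref{A} develops that idea using the presentation of quasi-Polish spaces by ideals from \cite{dBPS20}. Prescribing ideals through a colimit of matrix algebras goes back to Bratteli \cite{Bra72} and Bergman. The new ingredient in Theorem \ref{B} is a family of connecting functors that differentiate with respect to a free morphism into the unit.

\subsection*{Organization}
Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:local} treats the local structure and proves Theorems \ref{A} and \ref{D}. Section \ref{sec:normal} contains the main construction and proves Theorem \ref{B}. Section \ref{sec:unit} concerns the obstructions in Theorem \ref{C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ideals and support}

\begin{notation}
All categories are essentially small, $k$ is a field, and $\cK$ is a triangulated category with a biexact monoidal structure. We write $cd$ for $c\otimes d$. An \emph{ideal} of $\cK$ is a thick two-sided $\otimes$-ideal, and $\langle S\rangle$ is the ideal generated by $S$. Each object of $\langle S\rangle$ lies in $\langle S'\rangle$ for some finite $S'\subseteq S$.
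\end{notation}

A proper ideal $\cP$ is \emph{prime} if $c\cK d\subseteq\cP$ implies $c\in\cP$ or $d\in\cP$. Equivalently, $\cI\cJ\not\subseteq\cP$ for any two ideals $\cI,\cJ$ strictly containing $\cP$; this follows from $\langle S\rangle\langle S'\rangle\subseteq\langle S\cK S'\rangle$ \cite[Lemma 3.1.2]{NVY22}. A \emph{semiprime} ideal is an intersection of primes. The supports $\supp(c)=\{\cP\mid c\notin\cP\}$ form a closed base of $\Spc(\cK)$ and an open base of $\Spc(\cK)^\nu$, and they satisfy
\begin{equation}\label{eq:meet}
\supp(c)\cap\supp(d)=\bigcup_{r\in\cK}\supp(crd).
\end{equation}
For an ideal $\cN$, the Verdier quotient $\cK/\cN$ is monoidal triangulated, and $\Spc(\cK/\cN)^\nu$ is the subspace of $\Spc(\cK)^\nu$ of primes containing $\cN$.

Following \cite{DDM25}, $\cK$ has \emph{compact detection} if for every $c$ there is an $s$ with $\supp(csc)=\supp(c)$. Rigid categories have this property, and all their ideals are semiprime.

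\begin{theorem}[{\cite[Theorem 4.11, Propositions 4.13 and 5.13]{DDM25}}]\label{thm:DDM}
The space $\Spc(\cK)^\nu$ is sober and quasi-compact, and $\cI\mapsto\bigcup_{c\in\cI}\supp(c)$ is an isomorphism $T_s(\cK)\cong\Omega(\Spc(\cK)^\nu)$. The supports of objects are exactly the quasi-compact opens if and only if $\cK$ has compact detection.
\end{theorem}

A nonempty set $M$ of objects is an \emph{m-system} if for all $c,d\in M$ some $crd$ is isomorphic to an object of $M$.

\begin{lemma}[{Prime lifting, \cite[Lemma A.1.1]{NVY23}}]\label{lem:lifting}
An ideal disjoint from an m-system $M$ is contained in a prime disjoint from $M$. In particular, every proper ideal is contained in a prime.
\end{lemma}
\begin{proof}
Enlarge the ideal to one that is maximal among those disjoint from $M$. Any two strictly larger ideals meet $M$, hence so does their product. For the last assertion take $M=\{\one\}$.
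\end{proof}

\subsection{Quasi-Polish spaces}

For a countable set $S$, give the power set $2^S$ the topology with basic opens $\{\xi\mid F\subseteq\xi\}$, for $F\subseteq S$ finite.

\begin{definition}
A space is \emph{quasi-Polish} if it is homeomorphic to a subspace
\begin{equation}\label{eq:pi2}
\{\xi\in2^S\mid \xi\in U_i\Rightarrow\xi\in V_i\text{ for all }i\in\N\}
\end{equation}
with $S$ countable and $U_i,V_i\subseteq2^S$ open.
\end{definition}

This is one of the equivalent descriptions in \cite{dB13}. We use two results of that paper: a metrizable space is quasi-Polish if and only if it is Polish, and a $T_0$ image of a quasi-Polish space under a continuous open surjection is quasi-Polish.

An \emph{ideal} of a poset $\Lambda$ will mean a nonempty down-set in which any two elements have a \emph{strict} upper bound. The ideals form a space $\Idl(\Lambda)$ with basic opens $[p]=\{x\mid p\in x\}$, for $p\in\Lambda$. The following is a variant of \cite[Theorem 11]{dBPS20}; see also \cite{dBKS23}. We give a proof because we need the finiteness condition.

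\begin{lemma}\label{lem:poset}
Every quasi-Polish space is homeomorphic to $\Idl(\Lambda)$ for a countable poset $\Lambda$ in which each element has finitely many predecessors.
\end{lemma}
\begin{proof}
Let $X$ be the space \eqref{eq:pi2}; we may take $S=\N$. Let $\Lambda$ consist of the pairs $(F,n)$ with $F\subseteq\{0,\dots,n\}$. Put $(F,n)<(G,m)$ if $n<m$, $F\subseteq G$, and $G\in V_i$ for each $i\le n$ with $F\in U_i$. This is transitive, since open sets are upward closed. For $\xi\in X$, the set $x_\xi=\{(F,n)\mid F\subseteq\xi\}$ is an ideal, because an open set containing $\xi$ contains a finite subset of $\xi$.

Conversely, let $x$ be an ideal and let $\xi$ be the union of its first coordinates. For every finite $F\subseteq\xi$ and every $n$, there are elements $(F',n')<(G,m)$ of $x$ with $F\subseteq F'$ and $n\le n'$. This shows both that $\xi\in X$ and that $x=x_\xi$. The bijection $\xi\mapsto x_\xi$ matches the basic opens.
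\end{proof}

\section{The local structure of the spectrum}\label{sec:local}

\subsection{Completeness}

\begin{theorem}\label{thm:necessary}
Every second countable open subspace $X$ of $\Spc(\cK)^\nu$ is quasi-Polish.
\end{theorem}
\begin{proof}
Choose a countable set $S$ of objects whose supports lie in $X$ and form a base of it. Every subspace of $X$ is Lindel\"of. By \eqref{eq:meet} we may therefore enlarge $S$, in countably many steps, so that for $c,d\in S$ the set $\supp(c)\cap\supp(d)$ is covered by the supports of objects $crd$ belonging to $S$. The map $\cP\mapsto S\setminus\cP$ embeds the $T_0$ space $X$ in $2^S$. Every $\xi$ in its image satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\xi\ne\emptyset$;
\item if $c,d\in\xi$, then some object $crd$ lies in $\xi$;
\item if $c\in\xi$ and $c\in\langle d_1,\dots,d_n\rangle$ with $n\ge0$ and $d_i\in S$, then some $d_i$ lies in $\xi$.
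\end{enumerate}
These are countably many conditions of the form in \eqref{eq:pi2}.

Conversely, suppose $\xi$ satisfies them. It is an m-system by (i) and (ii), and it is disjoint from $\langle S\setminus\xi\rangle$ by (iii). Lemma \ref{lem:lifting} gives a prime $\cP$ with $S\setminus\cP=\xi$, and $\cP\in X$ by (i).
\end{proof}

\subsection{Categories of words}\label{sec:words}

A \emph{factor} of a word is a string of consecutive letters in it. A \emph{language} is a set $L$ of finite words that contains the empty word $1$ and is closed under taking factors. It is \emph{transitive} if for all $v,w\in L$ there is a word $u$ with $vuw\in L$.

Let $\cV_L$ be the category of finite-dimensional $L$-graded vector spaces. We identify its simple objects with the words in $L$. It is monoidal under concatenation, where a word outside $L$ is read as $0$. Every object of $\cK_L:=K^b(\cV_L)$ is a sum of shifts of words. Hence $\cI\mapsto L\setminus\cI$ is a bijection from the proper ideals of $\cK_L$ to the sublanguages of $L$, and the primes correspond to the transitive sublanguages.

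Now let $\Lambda$ be a poset as in Lemma \ref{lem:poset}, and use it as an alphabet. For $p\in\Lambda$, list all the elements strictly below $p$ as $q_1,\dots,q_n$, and define recursively
\[W_p=p\,W_{q_1}\,p\,W_{q_2}\,p\cdots p\,W_{q_n}\,p,\]
with $W_p=p$ if $n=0$. Let $L$ consist of $1$ and all factors of the words $W_p$. For $x\in\Idl(\Lambda)$, let $L_x$ consist of the factors of the $W_p$ with $p\in x$.

\begin{proposition}\label{prop:language}
The map $x\mapsto L_x$ is a bijection from $\Idl(\Lambda)$ to the transitive sublanguages of $L$ other than $\{1\}$. For each $1\neq w\in L$ there is a $p$ with $\{x\mid w\in L_x\}=[p]$, and for $w=W_q$ one can take $p=q$.
\end{proposition}
\begin{proof}
We use two observations.
\begin{enumerate}[label=(W\arabic*)]
\item The letters of $W_p$ are the elements $q\le p$, and each occurrence of $q$ in $W_p$ lies inside an occurrence of $W_q$.
\item Every $1\ne w\in L$ contains a letter $p$ such that $w$ is a factor of $W_p$.
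\end{enumerate}
The first follows by induction. For the second, take $p$ minimal such that $w$ is a factor of $W_p$. If $w$ did not contain $p$, it would be a factor of some $W_q$ with $q<p$.

By (W1) the letters of $L_x$ are the elements of $x$, so the map is injective. For $w$ and $p$ as in (W2), we have $w\in L_x$ if and only if $p\in x$. This proves the last assertion.

Let $v,w\in L_x$. They are factors of a common $W_p$ with $p\in x$. Choose $p<q<s$ in $x$. Then $W_s$ contains disjoint copies of $W_p$ and $W_q$, each containing both $v$ and $w$. So $L_x$ is transitive.

Conversely, let $D\ne\{1\}$ be a transitive sublanguage and let $x$ be its set of letters. If $p\in x$, transitivity gives a word of $D$ in which $p$ occurs with at least $|W_p|$ letters on each side. By (W1) this word contains $W_p$. Thus $W_p\in D$, and $x$ is a down-set. Given $p,q\in x$, choose $w\in D$ containing both letters and longer than $W_p$ and $W_q$. The letter provided by (W2) lies in $x$ and is strictly above $p$ and $q$. So $x$ is an ideal and $L_x\subseteq D$. The reverse inclusion follows from (W2).
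\end{proof}

\begin{theorem}\label{thm:words}
For $X=\Idl(\Lambda)$ we have $\Spc(\cK_L)^\nu\cong X_\bot$. The supports of objects are $X_\bot$ and the finite unions of the sets $[p]$. In particular, $X_\bot$ is realized by a semisimple category for every quasi-Polish space $X$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:language}, letting $\bot$ correspond to the language $\{1\}$. The last statement follows from Lemma \ref{lem:poset}.
\end{proof}

As $X$ is open in $X_\bot$, Theorems \ref{thm:necessary} and \ref{thm:words} prove Theorem \ref{A}.

\subsection{The Balmer spectrum alone does not classify}

Theorem \ref{thm:words} describes the supports, so it also computes the Balmer topology. Recall that a \emph{Thomason subset} is a union of closed sets with quasi-compact complements.

\begin{theorem}\label{thm:spectral}
There is a category $\cK$ without compact detection such that $\Spc(\cK)$ is spectral, $T_s(\cK)$ is coherent, and $T_s(\cK)$ is not isomorphic to the lattice of Thomason subsets of $\Spc(\cK)$. There is also a symmetric $\cK'$ with $\Spc(\cK')\cong\Spc(\cK)$ and $T_s(\cK')\not\cong T_s(\cK)$.
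\end{theorem}
\begin{proof}
Let $Y=\N\cup\{\infty\}$ and $\Lambda=\{p_n\mid n\in\N\}\sqcup(Y\times\N)$, with strict order
\[(y,i)<(y,j)\ \text{ if }i<j,\qquad p_n<(y,i)\ \text{ if }n\le\min(y,i).\]
Its ideals are the sets $(\{y\}\times\N)\cup\{p_n\mid n\le y\}$ for $y\in Y$. Under this identification $[(y,i)]=\{y\}$ and $[p_n]=\{y\mid y\ge n\}$. Let $\cK=\cK_L$ be the associated category.

The space $\Idl(\Lambda)=Y$ is discrete, so $T_s(\cK)$ is the power set of $Y$ with a new top. This frame is coherent: its compact elements are the finite sets and the top. The support $[p_0]=Y$ is not quasi-compact, so compact detection fails by Theorem \ref{thm:DDM}.

The proper closed subsets of $\Spc(\cK)$ are the finite subsets of $Y$ and the subsets of $Y$ containing $\infty$. Thus $\Spc(\cK)$ is the one-point compactification $\alpha\N$ with an open generic point $\bot$ added. This space is spectral, with quasi-compact opens $\emptyset$ and $O\cup\{\bot\}$ for $O\subseteq\alpha\N$ clopen. Its lattice of Thomason subsets is $\Omega(\alpha\N)$ with a new top. Since $\Omega(\alpha\N)$ is not Boolean, this lattice is not isomorphic to $T_s(\cK)$.

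Finally, choose a commutative ring $R$ with $\on{Spec}(R)\cong\Spc(\cK)$ \cite{Hoc69}. The category $\cK'=D^{\mathrm{perf}}(R)$ has this Balmer spectrum, and its ideals correspond to the Thomason subsets \cite{Tho97,Bal05}.
\end{proof}

\section{Realizing normal spaces}\label{sec:normal}

To each continuous function $g\colon X\to\R$ we will attach a triangle $a\to\one\to b$ with $\supp(a)=\{g<1\}$. We must ensure that every object has open support, including the cones of arbitrary morphisms, and that no extra primes appear along the boundary $\{g=1\}$. A single upper triangular substitution does both.

\subsection{A free category and its derivative}

For a $k$-linear monoidal category $\cC$, let $\add\cC$ be its completion under finite direct sums, and put $\mathsf K(\cC)=K^b(\add\cC)$. This is a monoidal triangulated category. We apply linear functors to complexes termwise.

We write $\boxtimes$ for the tensor product of linear monoidal categories: objects are tuples, and morphism spaces are tensor products over $k$. An infinite tensor product is the filtered colimit of the finite ones, along insertion of units.

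For $\cC$ additive, $\Mat_n(\cC)$ is the category of $n\times n$ matrices of objects. Morphisms are taken entrywise, and the tensor product is matrix multiplication. With $\vect$ the category of finite-dimensional vector spaces, we have $\add(\Mat_n(\vect)\boxtimes\cC)\simeq\Mat_n(\cC)$.

Let $\cF$ be the free strict linear monoidal category on an object $a$ and a morphism $f\colon a\to\one$. Its objects are the powers $a^n$. A basis of $\on{Hom}(a^n,a^m)$ is given by the ways of applying $f$ to $n-m$ of the $n$ factors. In particular $\on{End}(a^n)=k$, and $\on{Hom}(a^n,a^m)=0$ for $m>n$.

For a set $E$, put $\cA(E)=\mathsf K(\cF^{\boxtimes E})$. Write $f_e\colon a_e\to\one$ for the generator with index $e\in E$, and put $b_e=\on{cone}(f_e)$. Each object of $\cA(E)$ involves finitely many indices. Its terms are sums of monomials $a^\alpha=\prod_e a_e^{\alpha_e}$, and $a^\alpha a^\beta=a^{\alpha+\beta}$.

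By freeness there is a monoidal functor $\phi\colon\cF\to\Mat_2(\add(\cF\boxtimes\cF))$ with
\[\phi(a)=\begin{pmatrix}a\boxtimes\one&\one\boxtimes a\\0&a\boxtimes\one\end{pmatrix},\qquad
\phi(f)=\begin{pmatrix}f\boxtimes\on{id}&0\\0&f\boxtimes\on{id}\end{pmatrix}.\]
Multiplying matrices and using $\on{End}(a)=k$, we find that
\begin{equation}\label{eq:phi}
\phi(c)=\begin{pmatrix}c\boxtimes\one&\partial c\boxtimes a\\0&c\boxtimes\one\end{pmatrix}
\end{equation}
for a linear functor $\partial\colon\cF\to\add\cF$ with $\partial\one=0$ and $\partial(a^n)=(a^{n-1})^{\oplus n}$. Applying $\partial$ in the factor $e$ gives commuting exact endofunctors $\partial_e$ of $\cA(E)$. For finite $S\subseteq E$, put $\partial_S=\prod_{e\in S}\partial_e$.

\begin{lemma}\label{lem:derivative}
If $c\in\cA(E)$ is nonzero, then some iterated derivative $\partial_{e_1}\cdots\partial_{e_n}c$, with $n\ge0$, is a nonzero sum of shifts of $\one$.
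\end{lemma}
\begin{proof}
A nonzero component $a^\alpha\to a^\alpha$ of the differential is invertible, so it can be removed by splitting off a contractible summand. We may thus assume there is no such component. Choose $\alpha$ maximal, for the componentwise order, such that $a^\alpha$ occurs in $c$. The functor $\prod_e\partial_e^{\alpha_e}$ kills all other monomials occurring in $c$, and sends $a^\alpha$ to the sum of $\prod_e\alpha_e!$ copies of $\one$. The resulting complex is nonzero and has zero differential.
\end{proof}

\subsection{The construction}\label{sec:construction}

Fix a nonempty space $X$, a language $L$, and a sequence $(v_m,\gamma_m)_{m\ge0}$ of words $v_m\in L$ and continuous functions $\gamma_m\colon X\to\R$. For Hausdorff spaces we will take $L=\{1\}$, and the words can then be ignored.

We define sets $E_m$ of indices, each index $e$ carrying a continuous \emph{label} $g_e\colon X\to\R$. Let $E_0$ be the set of all continuous functions $X\to\R$, each labeled by itself. Put $E_{m+1}=(E_m\times\{0,1\})\sqcup\{*_m\}$, with labels
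\begin{equation}\label{eq:labels}
g_{e0}=2g_e,\qquad g_{e1}=2|g_e|-1,\qquad g_{*_m}=\gamma_m.
\end{equation}
Distinct indices may have equal labels. Set
\[\cC_m=\cF^{\boxtimes E_m}\boxtimes\cV_L,\qquad \cA_m=\cA(E_m),\qquad \cB_m=\mathsf K(\cC_m)=\bigoplus_{w\in L}\cA_m\,w^{(m)},\]
where $w^{(m)}$ is the word $w$ regarded as an object of $\cB_m$.

Write $v_m=s_1\cdots s_n$ as a string of letters. For a word $w$, let $G_m(w)$ be the matrix over $\add\cF$, with rows and columns $0,\dots,n$, whose $(i,j)$ entry is $a^{|w|}$ if $i\le j$ and $w=s_{i+1}\cdots s_j$, and is $0$ otherwise. Then $G_m(1)$ is the unit, $G_m(v)G_m(w)=G_m(vw)$, and $G_m(w)=0$ for $w\notin L$. So there is a monoidal functor
\[\psi_m\colon\cV_L\to\Mat_{n+2}(\add(\cF\boxtimes\cV_L)),\qquad w\mapsto\on{diag}(w,G_m(w)).\]

Apply $\phi$ to each factor $e\in E_m$, naming the two new factors $e0$ and $e1$. Apply $\psi_m$ to $\cV_L$, naming the new factor $*_m$. The tensor product of these functors is a monoidal functor
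\[\cC_m\to\add(\cM_m\boxtimes\cC_{m+1}),\qquad\cM_m=\Mat_2(\vect)^{\boxtimes E_m}\boxtimes\Mat_{|v_m|+2}(\vect).\]
Using these as connecting functors, define
\[\cT_m=\mathsf K(\cM_0\boxtimes\cdots\boxtimes\cM_{m-1}\boxtimes\cC_m),\qquad\cT=\varinjlim\cT_m.\]
The category $\cT$ is the bounded homotopy category of the colimit of the underlying additive monoidal categories, so it is monoidal triangulated.

Each $\cT_m$ is a filtered colimit of categories $\Mat_N(\cB_m)$ along functors of the form $c\mapsto\on{diag}(c,\dots,c)$. An object of $\cT_m$ thus has finitely many \emph{entries} in $\cB_n$ at each level $n\ge m$, and we disregard zero entries when listing them. We view objects $c\in\cB_m$ in $\cT$ as scalar matrices. The entries of $c$ at later levels are its \emph{descendants}, and those at level $m+1$ are its \emph{children}.

\begin{lemma}\label{lem:rules}\hfill
\begin{enumerate}
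\item An ideal of $\cT$ contains a matrix if and only if it contains all its entries.
\item Let $\cJ_m\subseteq\cB_m$ be ideals such that, for each $m$, the children of a set of generators of $\cJ_m$ lie in $\cJ_{m+1}$. Then all children of objects of $\cJ_m$ lie in $\cJ_{m+1}$. The ideal of $\cT$ generated by all the $\cJ_m$ consists of the objects whose entries at level $n$ lie in $\cJ_n$ for all large $n$.
\item If $c,d\in\cB_m$ involve disjoint sets of tensor factors, then so do their descendants $c',d'$ at any given level. The descendants of $cd$ are all the products $c'd'$.
\item The children of $c\in\cA_m$ are the objects $(\partial_Sc)\prod_{e\in S}a_{e1}$ for finite $S\subseteq E_m$, where $\partial_Sc$ is reindexed by $e\mapsto e0$.
\item The children of $w^{(m)}$ are $w^{(m+1)}$ and, if $w$ is a factor of $v_m$, the object $a_{*_m}^{|w|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
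Let $u_{ij}$ be the matrix units. Part (a) follows from $c\cong\bigoplus_{i,j}c_{ij}u_{ij}$ and $c_{ij}\cong\bigoplus_lu_{li}\,c\,u_{jl}$. For (b), the matrices with entries in $\cJ_n$ form an ideal of $\cT_n$. Preimages of ideals under exact monoidal functors are ideals, so these ideals map into one another. Their colimit is an ideal of $\cT$, and by (a) it is generated by the $\cJ_m$. Part (c) is the formula for the entries of a Kronecker product. Parts (d) and (e) follow from \eqref{eq:phi} and the definition of $\psi_m$.
\end{proof}

We record the children of three objects:
\begin{equation}\label{eq:children}
a_e:\ \ a_{e0},\ a_{e1};\qquad b_e:\ \ b_{e0},\ a_{e1}[1];\qquad a_e^2:\ \ a_{e0}^2,\ (a_{e0}a_{e1})^{\oplus2}.
\end{equation}

\subsection{The ideal at a point}

Fix $x\in X$ and abbreviate $t_e=g_e(x)$. Let $\cI_{x,m}$ be the ideal of $\cA_m$ generated by
\begin{equation}\label{eq:gens}
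\text{the }a_e\text{ with }t_e\ge1\qquad\text{and}\qquad\text{the }b_e\text{ with }t_e\le-1.
\end{equation}
Let $\cI_x$ be the ideal of $\cT$ generated by these objects for all $m$. Let $\cO_x\subseteq\cI_x$ be the ideal generated by those for which the inequality is strict.

Let $\pi$ be the monoidal endofunctor of $\cA_m$ that replaces $(a_e,f_e)$ by $(0,0)$ if $t_e\ge1$, replaces it by $(\one,\on{id})$ if $t_e\le-1$, and fixes it otherwise.

\begin{lemma}\label{lem:pi}
For $c\in\cA_m$ we have $c\cong\pi c$ in $\cA_m/\cI_{x,m}$, and $\cI_{x,m}=\ker\pi$. Moreover, $c\in\cI_x$ if and only if $\pi$ kills all descendants of $c$ at some level, and then it does so at every later level. In particular, $\cI_x$ is proper.
\end{lemma}
\begin{proof}
We make the substitutions one index at a time. Setting $a_e=0$ replaces $c$ by its subcomplex of terms not divisible by $a_e$, and the quotient lies in $\langle a_e\rangle$. For the substitution $a_e=\one$, the maps $f_e^{\otimes n}\colon a_e^n\to\one$ form a natural transformation with cones in $\langle b_e\rangle$. Applied termwise, they give a map from $c$ to the substituted complex with cone in $\langle b_e\rangle$. This proves the first claim, and hence $\ker\pi\subseteq\cI_{x,m}$. The reverse inclusion holds because $\pi$ kills the generators \eqref{eq:gens}.

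By \eqref{eq:labels} and \eqref{eq:children}, the children of these generators lie in $\cI_{x,m+1}$. The rest follows from Lemma \ref{lem:rules}(b), applied to the ideals $\bigoplus_w\cI_{x,m}w^{(m)}$.
\end{proof}

The next result is the key step: modulo $\cI_x$, an object of $\cA_m$ either vanishes or generates the whole category.

\begin{proposition}\label{prop:dichotomy}\hfill
\begin{enumerate}
\item We have $a_e\notin\cI_x$ if and only if $t_e<1$.
\item Let $\cJ\supseteq\cI_x$ be an ideal of $\cT$, let $w\in L$, and let $c\in\cA_m$ lie outside $\cI_x$. Then $c\,w^{(m)}\in\cJ$ if and only if $w^{(m)}\in\cJ$.
\end{enumerate}
Consequently, an ideal containing $\cI_x$ is determined by the objects $w^{(m)}$ that it contains.
\end{proposition}
\begin{proof}
Call $c\in\cA_m$ \emph{full} if at every sufficiently high level it has a descendant $c'$ such that $\pi c'$ is a nonzero sum of shifts of $\one$. Full objects lie outside $\cI_x$ by Lemma \ref{lem:pi}.

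Suppose $t_e<1$. On $[0,1)$ the map $t\mapsto2|t|-1$ doubles the distance to $1$. So appending enough digits $1$ to $e$ makes its label at $x$ negative, and then appending enough digits $0$ makes it at most $-1$. Thus at every sufficiently high level $a_e$ has a descendant that $\pi$ sends to $\one$. This proves (a).

We next show that every $c\in\cA_m$ outside $\cI_x$ is full. Let $R\subseteq E_m$ be the finite set of indices involved in $c$. By Lemma \ref{lem:rules}(c) and (d), the descendants of $c$ at level $m+n$ are the objects
\begin{equation}\label{eq:descendant}
(\partial_{S_{n-1}}\cdots\partial_{S_0}c)\cdot\prod_{j<n}\ \prod_{e\in S_j}d_{e,j}.
\end{equation}
Here $S_0,\dots,S_{n-1}\subseteq R$ are arbitrary, the first factor is reindexed by $e\mapsto e0^n$, and each $d_{e,j}$ is an arbitrary entry of $a_{e0^j1}$ at level $m+n$.

Call the sequence $(S_j)$ \emph{admissible} if $|2^jt_e|<1$, or equivalently $t_{e0^j1}<1$, whenever $e\in S_j$. If it is not admissible, then $\pi$ kills some $d_{e,j}$, and hence kills \eqref{eq:descendant}.

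Put $R_0=\{e\in R\mid t_e=0\}$, and choose $n$ with $|2^nt_e|\ge1$ for all $e\in R\setminus R_0$. At every level from $m+n$ on, $\pi$ acts on the first factor of \eqref{eq:descendant} by the same substitution $\rho\colon\cA(R)\to\cA(R_0)$. It sends $a_e$ to $0$ if $t_e>0$ and to $\one$ if $t_e<0$. Since $c\notin\cI_x$, there is an admissible sequence with
\[\rho(\partial_{S_{n-1}}\cdots\partial_{S_0}c)\ne0.\]
By Lemma \ref{lem:derivative}, further derivatives $\partial_e$ with $e\in R_0$ turn this object into a nonzero sum of shifts of $\one$. These derivatives commute with $\rho$, which acts on other tensor factors. Append the corresponding singletons $\{e\}$ to the sequence, followed by any number of empty sets. The sequence remains admissible. Once there are enough empty sets, the proof of (a) lets us choose every $d_{e,j}$ with $\pi d_{e,j}=\one$. So $c$ is full.

For (b), suppose $c\,w^{(m)}\in\cJ$. Choose a descendant $c'$ of $c$ such that $\pi c'$ is a nonzero sum of shifts of $\one$. For every descendant $w'$ of $w^{(m)}$ at the same level, we have $c'w'\in\cJ$ by Lemma \ref{lem:rules}(a) and (c). As $c'\cong\pi c'$ modulo $\cI_x$, it follows that $w'\in\cJ$. Hence $w^{(m)}\in\cJ$. The converse is clear.

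The final statement holds because every entry of an object of $\cT$ is a sum of objects $c\,w^{(m)}$ with $c\in\cA_m$.
\end{proof}

We now rule out extra primes along the boundary.

\begin{lemma}\label{lem:boundary}
Every prime $\cP$ of $\cT$ containing $\cO_x$ contains $\cI_x$.
\end{lemma}
\begin{proof}
Suppose $t_e=1$, and let $r\in\cT$. At a high enough level $n$, the entries of $a_era_e$ are sums of objects $a_{e'}r'a_{e''}$, where $r'\in\cB_n$ and $e',e''$ are obtained by appending digits to $e$. By \eqref{eq:labels}, all such indices have label greater than $1$ at $x$, except for $\epsilon=e1\cdots1$, which has $t_\epsilon=1$. So these objects lie in $\cO_x$ unless $e'=e''=\epsilon$.

The object $r'$ is built by cones and shifts from objects $a^\alpha w^{(n)}$, which commute with $a_\epsilon$. Therefore $a_\epsilon r'a_\epsilon\in\langle a_\epsilon^2\rangle$. By \eqref{eq:children}, every child of $a_\epsilon^2$ lies in $\langle a_{\epsilon0}\rangle$, and $t_{\epsilon0}=2$. Thus $a_\epsilon^2\in\cO_x$. We have shown that $a_e\cT a_e\subseteq\cO_x$, so $a_e\in\cP$.

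If $t_e=-1$, then $t_{e0}=-2$ and $t_{e1}=1$. Both children of $b_e$ then lie in $\cP$, and so does $b_e$.
\end{proof}

\begin{proposition}\label{prop:global}\hfill
\begin{enumerate}
\item For $c\in\cA_m$, the set $\{x\in X\mid c\notin\cI_x\}$ is open.
\item If $X$ is quasi-compact, then every prime containing $\bigcap_x\cI_x$ contains some $\cI_x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since the labels are continuous, each generator of $\cO_x$ lies in $\cI_y$ for all $y$ in a neighborhood of $x$.

(a) Suppose $c\notin\cI_x$. By Proposition \ref{prop:dichotomy}(b) with $w=1$, no proper ideal contains both $c$ and $\cI_x$. By Lemmas \ref{lem:boundary} and \ref{lem:lifting}, no proper ideal contains both $c$ and $\cO_x$. Hence $\one\in\langle c,\ell_1,\dots,\ell_n\rangle$ for some generators $\ell_i$ of $\cO_x$. For $y$ near $x$, the proper ideal $\cI_y$ contains all the $\ell_i$, so it does not contain $c$.

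(b) Let $\cP$ be a prime containing no $\cI_x$. By Lemma \ref{lem:boundary}, each $\cO_x$ has a generator outside $\cP$. By quasi-compactness we can choose finitely many of these, $\ell_1,\dots,\ell_n$, such that every $\cI_y$ contains one of them. Since $\cP$ is prime, some product $\ell_1r_1\ell_2\cdots r_{n-1}\ell_n$ lies outside $\cP$. This product lies in $\bigcap_y\cI_y$.
\end{proof}

\subsection{The realization theorems}

In both theorems below, necessity follows from Theorems \ref{thm:DDM} and \ref{thm:necessary}. The empty space is realized by the zero category, so we prove sufficiency for $X\ne\emptyset$.

\begin{theorem}\label{thm:hausdorff}
A Hausdorff space $X$ is realizable if and only if it is compact.
\end{theorem}
\begin{proof}
Take $L=\{1\}$, $v_m=1$ and $\gamma_m=0$. By Proposition \ref{prop:dichotomy}, each $\cI_x$ is a maximal proper ideal, hence prime. By Proposition \ref{prop:global}(b), these are all the primes containing $\cN=\bigcap_x\cI_x$. So $x\mapsto\cI_x$ is a surjection $X\to\Spc(\cT/\cN)^\nu$.

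The support of an object is the union of the supports of its entries, so this map is continuous by Proposition \ref{prop:global}(a). For $g\in E_0$, the preimage of $\supp(a_g)$ is $\{g<1\}$. These sets form a base of $X$ by Urysohn's lemma. The map is therefore injective and open.
\end{proof}

For a general normal space, real functions only distinguish the closed points. We use the words of Section \ref{sec:words} to supply the others.

\begin{theorem}\label{thm:normal}
A second countable normal space $X$ is realizable if and only if it is quasi-compact and quasi-Polish.
\end{theorem}
\begin{proof}
Write $X=\Idl(\Lambda)$ as in Lemma \ref{lem:poset}, and let $L$, $L_x$ and $W_p$ be as in Section \ref{sec:words}. If $h\in[p]$ is a closed point of $X$, Urysohn's lemma gives a continuous $\gamma$ with $\gamma(h)<-1$ and $\gamma=1$ outside $[p]$. Every subspace of $X$ is Lindel\"of, so there is a sequence $(p_m,\gamma_m)_{m\ge0}$ such that:
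\begin{enumerate}[label=(\roman*)]
\item $\{\gamma_m<1\}\subseteq[p_m]$ for all $m$;
\item for each closed point $h$ and each $p\in h$, there are infinitely many $m$ with $p_m=p$ and $\gamma_m(h)<-1$.
\end{enumerate}
Construct $\cT$ from these data, with $v_m=W_{p_m}$.

\emph{Step 1: a prime for each point.} Let $x\in X$ and $w\in L\setminus L_x$. If $w$ is a factor of $v_m$, then $p_m\notin x$, so $\gamma_m(x)\ge1$ by (i). Since $w\neq1$, Lemma \ref{lem:rules}(e) gives:
\begin{equation}\label{eq:outside}
\text{if }w\notin L_x,\text{ every child of }w^{(m)}\text{ other than }w^{(m+1)}\text{ lies in }\cI_{x,m+1}.
\end{equation}
So Lemma \ref{lem:rules}(b) applies to the ideals
\[\cJ_{x,m}=\bigoplus_{w\in L_x}\cI_{x,m}\,w^{(m)}\ \oplus\bigoplus_{w\in L\setminus L_x}\cA_m\,w^{(m)}.\]
Let $\cJ_x\supseteq\cI_x$ be the ideal of $\cT$ that they generate. Since $w^{(n)}$ is a descendant of $w^{(m)}$ for all $n>m$, we have $w^{(m)}\notin\cJ_x$ if and only if $w\in L_x$. By Proposition \ref{prop:dichotomy}, for $c\in\cA_m$,
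\begin{equation}\label{eq:Jx}
c\,w^{(m)}\notin\cJ_x\iff c\notin\cI_x\text{ and }w\in L_x.
\end{equation}
By the same proposition, two ideals strictly containing $\cJ_x$ contain objects $v^{(m)}$ and $w^{(n)}$, respectively, with $v,w\in L_x$. Passing to descendants, we may assume $m=n$. Some $vuw$ lies in $L_x$, so the product of the two ideals is not contained in $\cJ_x$. Hence $\cJ_x$ is prime.

Put $\cN=\bigcap_x\cJ_x$. The map $X\to\Spc(\cT/\cN)^\nu$, $x\mapsto\cJ_x$, is continuous by \eqref{eq:Jx} and Propositions \ref{prop:global}(a) and \ref{prop:language}. The preimage of $\supp(W_p^{(0)})$ is $[p]$, so it is an embedding. It remains to show that every prime $\cP\supseteq\cN$ is some $\cJ_x$.

\emph{Step 2: the language of $\cP$.} By Proposition \ref{prop:global}(b), $\cP$ contains some $\cI_h$. In a quasi-compact $T_0$ space the closure of any point contains a closed point, and continuous real functions are constant on that closure. So we may take $h$ to be closed. Put
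\[D_m=\{w\in L\mid w^{(m)}\notin\cP\}.\]
Let $w\in L_h$. By (ii) there is a $j\ge m$ such that $w$ is a factor of $v_j$ and $\gamma_j(h)<-1$. Then $w^{(m)}$ has the descendant $a_{*_j}^{|w|}$, which is isomorphic to $\one$ modulo $\cI_h$. Thus $L_h\subseteq D_m$ for all $m$. For $w\notin L_h$, \eqref{eq:outside} shows that $w\in D_m$ if and only if $w\in D_{m+1}$.

So $D=D_m$ is a language independent of $m$, and it contains $L_h$. By Proposition \ref{prop:dichotomy}, it determines $\cP$ among the ideals containing $\cI_h$. If $D=L_h$, then $\cP=\cJ_h$ and we are done.

\emph{Step 3: the point of $\cP$.} Suppose $D\ne L_h$, and let $v,w\in D\setminus L_h$. Choose $r$ with $v^{(0)}rw^{(0)}\notin\cP$, and consider the entries of this product at a high level $n$. By \eqref{eq:outside}, the only descendants of $v^{(0)}$ and $w^{(0)}$ at that level outside $\cP$ are $v^{(n)}$ and $w^{(n)}$. Hence $v^{(n)}\,c\,u^{(n)}\,w^{(n)}\notin\cP$ for some $c\in\cA_n$ and $u\in L$. It follows that $vuw\in D\setminus L_h$.

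The factors of the words in $D\setminus L_h$ therefore form a transitive language other than $\{1\}$. By Proposition \ref{prop:language} it equals $L_x$ for some $x\in X$, and $D=L_h\cup L_x$.

We claim that $h\in\overline{\{x\}}$. If not, $\{h\}$ and $\overline{\{x\}}$ are disjoint closed sets, so there is a $g\in E_0$ with $g(h)=0$ and $g(x)=2$. Choose $p\in x$ with $[p]\subseteq\{g>1\}$. By \eqref{eq:Jx}, the object $a_gW_p^{(0)}$ lies in every $\cJ_y$, hence in $\cP$. Since $a_g\notin\cI_h$, Proposition \ref{prop:dichotomy} gives $W_p^{(0)}\in\cP$. This contradicts $W_p\in L_x\subseteq D$.

Thus $h\in\overline{\{x\}}$. It follows that $\cI_h=\cI_x$, and that $h\subseteq x$ as ideals of $\Lambda$. Hence $D=L_x$ and $\cP=\cJ_x$.
\end{proof}

\section{Restrictions imposed by the unit}\label{sec:unit}

Both obstructions in this section come from the fact that a decomposition of the unit can be inserted anywhere in a tensor product.

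\begin{lemma}\label{lem:insert}
Let $\Spc(\cK)^\nu=U\cup V$ be an open cover. There are objects $a,b$ with $\supp(a)\subseteq U$ and $\supp(b)\subseteq V$ such that, for all $c,d\in\cK$,
\begin{equation}\label{eq:insert}
\supp(cd)\subseteq\supp(cad)\cup\supp(cbd).
\end{equation}
\end{lemma}
\begin{proof}
The thick subcategory generated by the objects supported in $U$ or in $V$ is an ideal. It lies in no prime, so it contains $\one$. Taking finite sums, we find $a$ and $b$ supported in $U$ and $V$ with $\one\in\on{thick}(a,b)$. By exactness, $cd\in\on{thick}(cad,cbd)$.
\end{proof}

\subsection{Normality cannot be omitted}

\begin{proposition}\label{prop:rim}
Let $X=U\cup V$ be an open cover of a realizable space. There are quasi-compact subsets $A$ and $C$, with $X\setminus V\subseteq A\subseteq U$ and $C\subseteq U\cap V$, such that $A\cup O$ is a neighborhood of $A$ for every open $O\supseteq C$.
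\end{proposition}
\begin{proof}
The powers of any object $c$ form an m-system. If $\bigcap_n\supp(c^n)$ is covered by supports $\supp(d_i)$, then by Lemma \ref{lem:lifting} some $c^n$ lies in the ideal generated by finitely many $d_i$. Hence this intersection is quasi-compact, and each open set containing it contains some $\supp(c^n)$.

Take $a,b$ as in Lemma \ref{lem:insert}, and put
\[A=\bigcap_{n}\supp(a^n),\qquad C=\bigcap_{n}\supp((ab)^n).\]
A prime outside $V$ contains $b$, so it lies in $A$ by \eqref{eq:insert} and induction on $n$. It now suffices to prove that $\supp(a^n)\subseteq A\cup\supp((ab)^n)$ for all $n$.

Let $\cP\in\supp(a^n)\setminus A$. We show by induction on $j\le n$ that $(ab)^ja^{n-j}\notin\cP$. Assume this for some $j<n$. Since $\cP$ contains a power of $a$, there is a largest $l\ge n-j$ with $(ab)^ja^l\notin\cP$. Apply \eqref{eq:insert} with $c=(ab)^ja$ and $d=a^{l-1}$. We have $cad\in\cP$ by maximality of $l$, so $cbd=(ab)^{j+1}a^{l-1}\notin\cP$. As $l-1\ge n-j-1$, this completes the induction.
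\end{proof}

\begin{example}\label{ex:fan}
Let $X=\N^2\cup\{p,q\}$, with the points of $\N^2$ isolated. The basic neighborhoods of $p$ are the sets $\{p\}\cup\{(i,j)\mid i\ge n\}$. Those of $q$ are the sets $\{q\}\cup S$ with $S\subseteq\N^2$ cofinite. Then $X$ is $T_1$ and quasi-compact.

The open subspace $V=X\setminus\{p\}$ is a convergent sequence. The open subspace $U=X\setminus\{q\}$ has a complete metric: distinct points with first coordinates $i$ and $i'$ are at distance $2^{-\min(i,i')}$, where $p$ has first coordinate $\infty$. So $X$ is a continuous open image of the Polish space $U\sqcup V$, and is quasi-Polish.

Suppose $X$ were realizable, and take $A$ and $C$ as in Proposition \ref{prop:rim}. Then $C\subseteq\N^2$ is finite, hence open. So $A\cup C$ is a compact neighborhood of $p$ in $U$. But every neighborhood of $p$ contains a set $\{i\}\times\N$, which is infinite, discrete and closed in $U$. This is a contradiction.
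\end{example}

\subsection{Rigid categories}

If $\cK$ has compact detection, Theorem \ref{thm:DDM} shows that $T_s(\cK)$ has compact top and is \emph{algebraic}, meaning that every element is a join of compact ones. There is a further restriction. Wehrung \cite{Weh99} used a property of the following kind to obstruct the realization of lattices by ideals of von Neumann regular rings.

\begin{definition}[{\cite[Definition 1.2]{PTW98}}]
A join-semilattice with top $1$ has the \emph{weak uniform refinement property at $1$} if, for all families $(U_i)$ and $(V_i)$ with $U_i\vee V_i=1$, there are elements $Z_{ij}$ such that, for all $i,j,l$,
\[Z_{ij}\le U_i,\qquad Z_{ij}\le V_j,\qquad Z_{ij}\vee U_j\vee V_i=1,\qquad Z_{il}\le Z_{ij}\vee Z_{jl}.\]
\end{definition}

\begin{proposition}\label{prop:wurp}
For every $\cK$, the join-semilattice of supports of objects has the weak uniform refinement property at $1$.
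\end{proposition}
\begin{proof}
Choose $a_i,b_i$ for the cover $U_i\cup V_i$ as in Lemma \ref{lem:insert}, and put $Z_{ij}=\supp(a_ib_j)$. Then $Z_{ij}\subseteq U_i\cap V_j$. By \eqref{eq:insert},
\begin{align*}
\supp(\one)&\subseteq\supp(a_ib_j)\cup\supp(a_ia_j)\cup\supp(b_i)\subseteq Z_{ij}\cup U_j\cup V_i,\\
Z_{il}&\subseteq\supp(a_ib_jb_l)\cup\supp(a_ia_jb_l)\subseteq Z_{ij}\cup Z_{jl}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:rigid}\hfill
\begin{enumerate}
\item Every algebraic frame with compact top and countably many compact elements is isomorphic to $T_s(\cK)$ for a rigid $\cK$.
\item There is an algebraic frame with compact top and $\aleph_2$ compact elements that is not isomorphic to $T_s(\cK)$ for any $\cK$ with compact detection, in particular for any rigid $\cK$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Bergman's theorem (see \cite{GW01}), such a frame is the ideal lattice of a unital locally matricial $k$-algebra of countable dimension. Write this algebra as the colimit of a sequence of finite products of matrix algebras, along unital block diagonal maps. Replace each block $M_n(k)$ by the rigid category $\Mat_n(K^b(\vect))$, and use the same block diagonal formulas as connecting functors. Monoidal functors preserve duals, so the colimit $\cK$ is rigid.

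For the algebra and the category alike, an ideal amounts to a set of blocks at each level, such that a block belongs to the set exactly when all the blocks it maps into do. So the two ideal lattices agree. All ideals of $\cK$ are semiprime by rigidity.

(b) By \cite[Theorem 3.3]{PTW98}, there is a bounded lattice with $\aleph_2$ compact congruences whose semilattice of compact congruences fails the weak uniform refinement property at $1$. The congruences of a bounded lattice form an algebraic frame with compact top. If this frame were $T_s(\cK)$ for some $\cK$ with compact detection, its compact elements would be the supports of objects by Theorem \ref{thm:DDM}. This contradicts Proposition \ref{prop:wurp}.
\end{proof}

\begin{remark}
For von Neumann regular rings, the realization problem with $\aleph_1$ compact elements has a positive answer \cite{Weh00}. We do not know whether the same holds for rigid categories. Nor do we know whether the frame in Theorem \ref{thm:rigid}(b) comes from a category without compact detection.
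\end{remark}

\end{document}
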